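\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\rcv}{r_c^{\mathsf V}}
\newcommand{\rco}{r_c^{\mathsf O}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Maximal life times of holes via disjoint empty balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When balls grow around the points of a Poisson process, holes are born and die. Chenavier and Hirsch determined the scale of the longest life times among holes born away from the percolation threshold, and showed that the exceedances are asymptotically Poisson. We give a simpler proof. Long-lived holes are the centers of disjoint empty balls, and this reduces the Poisson limit to a count of tuples. An appendix supplies the one case of the underlying percolation estimate for which we know no reference.
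\end{abstract}

\maketitle

\section{Introduction}

\emph{Persistent homology} summarizes a point cloud by growing balls around its points and recording when topological features appear and vanish. A feature that survives for a long time is usually read as structure in the data. To calibrate this reading, one needs to know how long features survive in pure noise, that is, in a Poisson point process.

Bobrowski, Kahle and Skraba \cite{BKS} found the order of the largest ratio of death time to birth time. Chenavier and Hirsch \cite{CH} studied the difference of the two times. Their first main theorem concerns \emph{holes}, the features of codimension one. It identifies the scale of the maximal life time in a large window and gives a Poisson limit for the exceedances. Later work returned to the ratio, with Poisson approximation in the plane and in sparse regimes \cite{HLO} and a law of large numbers \cite{BS}.

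In this note we reprove that theorem. The proof in \cite{CH} cuts the window into blocks, compares exceedances with block maxima, excludes multiple exceedances in neighboring blocks, and applies the Chen-Stein method to a dependency graph. We use a deterministic fact instead: holes that live for time $\ell$ are the centers of \emph{disjoint} empty balls of radius $\ell$. So the probability of $k$ exceedances is at most a product of $k$ void probabilities, wherever they are located, and the factorial moments converge by counting. A separation argument for two holes already appears in \cite[Section 5]{CH}, and moment methods are classical for extremes in stochastic geometry, see for instance \cite{CC}. We also use that adding points around a hole can only prolong its life. This gives the continuity of the life-time distribution, and it lets us localize a hole by looking at two radii rather than at all of them.

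Both proofs need bounded vacant components to be small away from criticality. In the plane, and whenever the excluded birth times cover the range where the vacant and occupied sets both percolate, we quote this from the literature. Inside that range, \cite[Lemma B.1]{CH} treats the occupied set and describes the vacant case as analogous. We know no published proof for the vacant set, so we include one. That part is an addition to the argument of \cite{CH}, not a simplification of it. We do not revisit the results of \cite{CH} on minimal life times.

Section \ref{sec:model} introduces the model and states the theorem. Section \ref{sec:moments} derives the Poisson limit from the scaling of the thresholds and from two propositions. These are established in Sections \ref{sec:scaling} and \ref{sec:props}, respectively. Percolation is confined to Appendix \ref{sec:perc}.

\section{Model and main result}
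\label{sec:model}

Let $\PP$ be a Poisson process of intensity $1$ in $\R^d$, $d\ge2$, and let $W_n:=[-n^{1/d}/2,n^{1/d}/2)^d$. We write $B_r(x)$ for the closed ball, $B_r:=B_r(o)$ for the ball at the origin, and $\kappa_d$ for the volume of $B_1$. With $\rho(x):=\dist(x,\PP)$, the \emph{vacant set} at level $r$ is $V_r:=\{\rho>r\}$. Its component containing $x$ is denoted by $V_r(x)$.

We identify a hole with the last of its points to be covered. Say that $z$ is \emph{enclosed} at level $r<\rho(z)$ if $V_r(z)$ is bounded and $z$ is the unique maximizer of $\rho$ on $V_r(z)$. A \emph{hole} is a point that is enclosed at some level. Its death time is $\rho(z)$, and its birth time and life time are
\[
b(z):=\inf\{r\colon z\text{ is enclosed at level }r\}\ge 0,\qquad L(z):=\rho(z)-b(z).
\]
Thus $z$ is enclosed at every level in $(b(z),\rho(z))$. This is the usual convention for the \v Cech filtration: when a bounded component splits, the part that is covered last inherits the birth time. Almost surely there are no ties, because local maxima of $\rho$ are circumcenters of $d+1$ Poisson points, and distinct simplices have distinct circumradii.

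Adding points to $\PP$ decreases $\rho$ and shrinks the vacant components. Hence:
\begin{equation}
\label{eq:mono}
\text{if points are added without changing $\rho(z)$, a hole $z$ remains a hole and $b(z)$ does not increase.}
\end{equation}

Let $\rcv$ and $\rco$ be the critical radii for percolation of $V_r$ and of its complement. Fix $0<r_-<\rcv<r_+<\infty$ and call a hole \emph{admissible} if $b(z)\notin[r_-,r_+]$. The setting of \cite{CH} is $r_\pm=\rcv\pm\e_c$. Enumerate the admissible holes as $\{Z_i\}_{i\ge1}$, write $L_i:=L(Z_i)$, and put
\[
\bar F(\ell):=\E\big[\#\{Z_i\in W_1\colon L_i\ge\ell\}\big],\qquad
\Phi_n:=\big\{(n^{-1/d}Z_i,\,n\bar F(L_i))\big\}_{Z_i\in W_n}.
\]
Finally, let $\gamma_n:=(\kappa_d^{-1}\log n)^{1/d}$, and let $\Phi$ be a Poisson process of intensity $1$ in $W_1\times(0,\infty)$.

\begin{theorem}[Maximal life times, {\cite[Theorem 2.1]{CH}}]
\label{thm:main}
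The function $\bar F$ is continuous and strictly decreasing on $(0,\infty)$. For every $\tau>0$, as $n\to\infty$,
\[
\bar F^{-1}(\tau/n)=\gamma_n+O(1)\qquad\text{and}\qquad \Phi_n\Rightarrow\Phi .
\]
\end{theorem}

In particular $\bar F^{-1}(\tau/n)/\gamma_n\to1$, which is the form stated in \cite{CH}.

\begin{remark}
The condition $r_->0$ is implicit in \cite{CH} and cannot be dropped. A hole $z$ born after $r_+$ shares $V_{r_+}(z)$ with a second point at least as far from $\PP$. By Proposition \ref{prop:balls} and Lemma \ref{lem:perc}(i) below, such a hole typically needs two disjoint empty balls close to each other. If only these holes were counted, the threshold would be at most $(2^{-1/d}+o(1))\gamma_n$.
\end{remark}

\section{The method of moments}
\label{sec:moments}

The Poisson limit rests on two propositions. The first handles exceedances that are close together, and the second those that are far apart. For $v\in\Z^d$ put $W(v):=v+W_1$. Constants $c,C>0$ depend only on $d$ and $r_\pm$ and may change from line to line.

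\begin{proposition}[Disjoint empty balls]
\label{prop:balls}
In any configuration, a hole $z$ is the unique maximizer of $\rho$ on $\{x\colon|x-z|<2L(z)\}$. Consequently, for $\ell>\sqrt d$, each cube $W(v)$ contains at most one hole with $L\ge\ell$, and for distinct $v_1,\dots,v_k\in\Z^d$,
\begin{equation}
\label{eq:balls}
\P\big(\text{each $W(v_i)$ contains a hole with $L\ge\ell$}\big)\le \exp\big(-k\kappa_d(\ell-\sqrt d)^d\big).
\end{equation}
\end{proposition}

\begin{proposition}[Locality]
\label{prop:local}
Let $\ell$ be large, $R\ge 4\ell^2$, and $U\subset W_1$ Borel. Let $E$ be the event that $U$ contains an admissible hole with $L>\ell$, and let $E'$ be the same event for the configuration $\PP\cap B_{3R}$. Then $\P(E\triangle E')\le Ce^{-c\sqrt R}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, Poisson approximation]
We use the assertions on $\bar F$, which are proved in Section \ref{sec:scaling}. Fix $k\ge1$ and sets $A_i=U_i\times(0,\tau_i)$, $i\le k$, with $U_i\subset W_1$ Borel. Let $M_n$ be the expected number of $k$-tuples of distinct points of $\Phi_n$ that lie in $A_1\times\dots\times A_k$. We claim that
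\begin{equation}
\label{eq:moments}
M_n\to|A_1|\cdots|A_k|.
\end{equation}

Let $I_{i,v}$ be the indicator that $W(v)\cap n^{1/d}U_i$ contains an admissible hole with $L>\bar F^{-1}(\tau_i/n)$. Only the $O(n)$ cubes that meet $W_n$ matter. By Proposition \ref{prop:balls}, each contains at most one exceedance. By stationarity and the continuity of $\bar F$, we therefore have $\sum_v\E I_{i,v}=|A_i|$. Hence
\[
M_n=\sum_{v_1,\dots,v_k\text{ distinct}}\E\prod_{i\le k}I_{i,v_i}
\qquad\text{and}\qquad
\prod_{i\le k}|A_i|=\sum_{v_1,\dots,v_k}\ \prod_{i\le k}\E I_{i,v_i}.
\]
All thresholds equal $\gamma_n+O(1)$, so by \eqref{eq:balls} every term in either sum is at most $n^{-k+o(1)}$.

Put $R:=n^{1/(2d)}$. There are $O(n^{k-1}R^d)=O(n^{k-1/2})$ tuples in which two entries are within distance $6R$. They contribute $o(1)$ to both sums. For every other tuple, the balls $B_{3R}(v_i)$ are disjoint. By Proposition \ref{prop:local}, the $I_{i,v_i}$ then agree with independent indicators outside an event of probability $kCe^{-c\sqrt R}$, so the two terms differ by at most $2kCe^{-c\sqrt R}$. As there are $O(n^k)$ tuples, \eqref{eq:moments} follows.

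Both sides of \eqref{eq:moments} are additive in each $A_i$, so it extends to boxes $U\times[\tau,\tau')$. For finitely many disjoint boxes, all joint factorial moments of the counts thus converge to those of independent Poisson variables, whose means are the volumes of the boxes. By the method of moments, the counts converge jointly in distribution. Continuous functions of compact support are uniform limits of step functions, so $\Phi_n\Rightarrow\Phi$.
\end{proof}

\section{Scaling of $\bar F$}
\label{sec:scaling}

The upper bound on $\bar F$ is the case $k=1$ of \eqref{eq:balls}. For the lower bound we build a wall around an empty ball, as in \cite[Lemma 5.1]{BKS} and \cite[Section 4]{CH}.

\begin{lemma}[Walls]
\label{lem:wall}
Let $\ell>0$, $0<\eta<r_-$ and $t:=\ell+\eta$. With probability at least $\exp(-\kappa_dt^d-C_\eta t^{d-1})$, the ball $B_t$ contains an admissible hole with $\ell<L\le\ell+2\eta$.
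\end{lemma}

\begin{proof}
Take a maximal $\eta/2$-separated subset of $\partial B_t$. It has at most $C(t/\eta)^{d-1}$ points. At each of them, place the open half-ball of radius $\eta/4$ that faces away from $B_t$. These half-balls are disjoint from each other and from $B_t$. So, with the stated probability, $B_t$ contains no Poisson point and every half-ball contains one.

On this event, $\rho(o)>t$ and $\rho\le\eta$ on $\partial B_t$. The almost surely unique maximizer $z$ of $\rho$ on $B_t$ is therefore enclosed at level $\eta$. Thus $0\le b(z)\le\eta<r_-$ and $t<\rho(z)\le t+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, invertibility and scaling]
Let $G(\ell)$ be the intensity of all holes with $L\ge\ell$, admissible or not. It is finite, since these holes are $2\ell$-separated by Proposition \ref{prop:balls}. For $\lambda>1$, add to $\PP$ an independent Poisson process of intensity $\lambda^d-1$. The union is distributed as $\lambda^{-1}\PP$, so \eqref{eq:mono} gives
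\[
\lambda^dG(\lambda\ell)\ \ge\ \E\sum_{z\in W_1\colon L(z)\ge\ell}\exp\big(-(\lambda^d-1)\kappa_d\rho(z)^d\big).
\]
Letting $\lambda\downarrow1$ yields $G(\ell+)\ge G(\ell)$. Hence almost surely no hole has life time exactly $\ell$, and $\bar F$ is continuous. Lemma \ref{lem:wall} with small $\eta$ shows that $\bar F$ is strictly decreasing.

Next, fix $\eta=r_-/2$. By stationarity, $|B_t|\bar F(\ell)$ is at least the probability in Lemma \ref{lem:wall}. Together with \eqref{eq:balls}, this gives
\[
\log\bar F(\ell)=-\kappa_d\ell^d+O(\ell^{d-1})\qquad\text{as }\ell\to\infty.
\]
For $\ell=\bar F^{-1}(\tau/n)$ we obtain $\gamma_n^d=\ell^d+O(\ell^{d-1})$, that is, $\ell=\gamma_n+O(1)$.
\end{proof}

\section{Proof of Propositions \ref{prop:balls} and \ref{prop:local}}
\label{sec:props}

\begin{proof}[Proof of Proposition \ref{prop:balls}]
Suppose that $0<|x-z|<2L(z)$ and $\rho(x)\ge\rho(z)$. Since $\rho$ is $1$-Lipschitz, on the segment from $z$ to $x$ we have
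\[
\rho\ge\rho(z)-|x-z|/2>b(z).
\]
So $x\in V_r(z)$ at a level $r$ at which $z$ is enclosed, a contradiction.

It follows that distinct holes with $L\ge\ell$ are at distance at least $2\ell$. Since $\rho(z)\ge L(z)$, the open balls of radius $\ell$ around them are disjoint and contain no Poisson points. On the event in \eqref{eq:balls}, the same is therefore true of the balls $B_{\ell-\sqrt d}(v_i)$, which proves the bound.
\end{proof}

Percolation enters only through the following lemma, which we establish in Appendix \ref{sec:perc}.

\begin{lemma}[Bounded components are small]
\label{lem:perc}
For all large $R$,
\begin{enumerate}
\item[(i)] $\P\big(V_{r_+}(o)\text{ meets }\partial B_R\big)\le e^{-cR}$;
\item[(ii)] $\P\big(V_r(o)\text{ is bounded and meets }\partial B_R\big)\le e^{-c\sqrt R}$ for every random level $r\le r_-$ that is determined by $\PP\cap B_{\sqrt R}$.
\end{enumerate}
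\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Primes refer to $\PP\cap B_{3R}$. At the cost of probability $e^{-\kappa_dR^d}$, assume that $\rho(o)\le R$, so that $\rho'=\rho$ on $B_R$. By Proposition \ref{prop:balls}, both $E$ and $E'$ fail unless $\rho$ has a unique maximizer $z$ on $\overline W_1$, with $z\in U$ and $\rho(z)>\ell$. Assume this as well. Then $V_r(z)=V_r(o)$ for all $r\le r_+$.

Write $b=b(z)$ and $b'=b'(z)$, with value $\infty$ if $z$ is not a hole. The level
\[
u:=\min\big\{r_-,\ \max\nolimits_{\overline W_1}\rho-\ell\big\}
\]
is determined by $\PP\cap B_{2\ell}$. The event $E$ occurs if and only if
\[
b<u\qquad\text{or}\qquad r_+<b<\rho(z)-\ell,
\]
and likewise for $E'$ and $b'$. By \eqref{eq:mono}, $b\le b'$. Conversely, if $z$ is enclosed at level $r$ and $V_r(z)$ misses $\partial B_R$, then $V'_r(z)=V_r(z)$ and so $b'\le r$.

Hence $\max\{b,r_+\}=\max\{b',r_+\}$ unless $V_{r_+}(o)$ meets $\partial B_R$. By Lemma \ref{lem:perc}(i), the second condition thus differs for $b$ and $b'$ with probability at most $e^{-cR}$. If the first condition differs, then $b<u\le b'$, so $V_{u-1/j}(o)$ is bounded and meets $\partial B_R$ for all large $j$. By Fatou's lemma and Lemma \ref{lem:perc}(ii), this has probability at most $e^{-c\sqrt R}$.
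\end{proof}

\appendix

\section{Percolation properties}
\label{sec:perc}

Here we prove Lemma \ref{lem:perc}. Write $a:=r_-$. Besides the Harris-FKG inequality, we use the following results, translated from intensities to radii by scaling.
\begin{enumerate}
\item[(P1)] For $r>\rcv$, the probability that $V_r(o)$ meets $\partial B_R$ decays exponentially in $R$ \cite[Theorem 4]{DRT}.\footnote{The arXiv version prints the inequalities between intensities in reverse, and refers for the proof to its treatment of the occupied set. For $d=2$ see also \cite[Theorem 1.2]{ATT}.}
\item[(P2)] For $r<\rco$, the probability that a component of $\R^d\setminus V_r$ with diameter at least $R$ meets $B_1$ decays exponentially in $R$ \cite[Theorems 1 and 2]{DRT}.
\item[(P3)] If $d=2$, then $\rco=\rcv$ \cite[Theorem 1.2]{ATT}.
\item[(P4)] Almost surely, $V_r$ has at most one unbounded component \cite{MR}.
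\end{enumerate}

Part (i) is (P1). For part (ii), suppose first that $a<\rco$. If $V_r(o)$ is bounded and meets $\partial B_R$, then its outer boundary is a connected subset of $\R^d\setminus V_a$ of diameter at least $R$. It meets both halves of the first coordinate axis, so if it meets the positive half in $[j,j+1]$, its diameter is at least $\max\{j,R\}$. Summing (P2) over $j$ proves (ii). By (P3), this covers $d=2$.

For the remaining case $d\ge3$, we first show that the vacant set percolates in a slab. This is the argument of Grimmett and Marstrand \cite{GM} in the seedless form of \cite{DKT}, which was adapted to the occupied set in \cite{DT}.

\begin{lemma}[Slabs]
\label{lem:slab}
Let $d\ge3$. For some $M$, the set $V_a\cap\{2a<x_1<M\}$ has an unbounded component with positive probability.
\end{lemma}

\begin{proof}
All paths below are vacant at level $a$, and cubes are the $W(v)$. By scaling, there is $\sigma>0$ such that the vacant set of a Poisson process $\PP^+$ of intensity $1+2\sigma$ has an unbounded component $V^\infty$. It is unique by (P4).

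\smallskip
\noindent\textbf{Finite-size criterion.}
For every $\e>0$ there is $m$ such that, for all large $N$, the following holds. If $K$ is connected with diameter at least $4m$, $x\in K$ and $|x-v|\le 3N/2$, then
\begin{equation}
\label{eq:finite}
\P\big(\text{a $\PP^+$-vacant path in $B_N(x)$ joins $K$ to $B_N(v)$}\big)\ge1-\e.
\end{equation}
To see this, take $x=o$. The set $K$ meets every sphere $\partial B_t$ with $t\le m$, so $K\cap B_m$ contains many points that are far apart. The events $\{y\in V^\infty\}$ have the same positive probability, and they decorrelate because $\PP^+$ is mixing. By Chebyshev's inequality, $V^\infty$ misses $K\cap B_m$ with probability at most $\e_m$, where $\e_m\to0$ does not depend on $K$.

The ball $B_N(v)$ contains a cap of $\partial B_N$ of angular radius $\arccos(3/4)$, and $k=k(d)$ such caps cover the sphere. By rotation invariance and Harris-FKG, $B_m$ is joined to this cap inside $B_N$ with probability at least $1-\e_m^{1/k}$.

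Finally, the vacant part of $B_m$ is semialgebraic and so has finitely many components. By uniqueness, with probability tending to $1$ as $N\to\infty$, all points of $B_m$ that are joined to $\partial B_N$ are joined to each other inside $B_N$. These three facts give \eqref{eq:finite}.

\smallskip
\noindent\textbf{Exploration.}
Let $\QQ$ be a Poisson process of intensity $1+\sigma$. There is $\delta_0>0$ such that, if the cubes are emptied independently with probabilities at most $\delta_0$, the rest of $\QQ$ can be coupled to contain $\PP$. Indeed, $\P(\mathrm{Poi}(1)\ge j)/\P(\mathrm{Poi}(1+\sigma)\ge j)$ is bounded away from $1$ for $j\ge1$.

Take a planar square lattice of mesh $N/2$ through $o$ in the hyperplane $\{x_1=0\}$. Each site $v$ marks each cube meeting $B_{3N}(v)$ independently with probability $\delta:=\delta_0/225$. At most $225$ sites can mark a given cube. So it suffices to find an unbounded connected vacant set in $\{|x_1|\le3N\}$ after emptying marked cubes.

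Condition on $\QQ\cap B_{2m+a}=\varnothing$, put $K:=B_{2m}$ and call the origin \emph{good}. As long as a good site has an untested neighbor, test the first such neighbor $v$ in a fixed order. That is, empty the cubes marked by $v$, add to $K$ all points joined to $K$ by a vacant path in $B_{3N}(v)$, and call $v$ good if $K$ now meets $B_N(v)$.

We show below that, given the past, a test fails with probability at most $\e^\beta$, where $\beta>0$ does not depend on $\e$, $m$ or $N$. If the exploration stops, then the origin is surrounded by a $*$-circuit of failed sites. This has probability at most $\sum_{j\ge1} j8^j\e^{\beta j}$, which is less than $1$ for small $\e$. Otherwise $K$ becomes unbounded, as required.

\smallskip
\noindent\textbf{A single test.}
Let $D$ be the union of the cubes at distance at most $a$ from $K$, and let $D^+:=\{y\colon\dist(y,D)\le a\}$. Changing $\QQ$ outside $D$ does not affect the past. So, given the past, $\QQ\setminus D$ is still Poisson.

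Pick $x\in K$ with $|x-v|\le3N/2$. Call $y\in D^+$ a \emph{contact} if it is the endpoint of a possibly constant path in $B_N(x)$ that starts in $B_N(v)$ and, before its endpoint, is $\QQ$-vacant and avoids $D^+$. The number $X$ of cubes containing a contact depends only on $\QQ\setminus D$.

Complete $\QQ\setminus D$ to a copy of $\PP^+$ by adding independent points. The balls around the new points in a given cube cover that cube with probability at least some $q\in(0,1)$. If this happens in all $X$ cubes, there is no path as in \eqref{eq:finite}, since its first point in $D^+$ would be a contact. Therefore $\E[q^X]\le\e$.

On the other hand, every contact $y$ is at distance less than $h:=2a+\sqrt d+1$ from $K$. If $v$ marks all cubes meeting $B_{h+a}(y)$, then $B_h(y)$ becomes vacant and the test succeeds. We can choose at least $X/C$ contacts for which these families of cubes are disjoint and have size at most $C$. Take $\beta\in(0,1]$ with $(1-\delta^C)^{1/C}\le q^\beta$. By Jensen's inequality, the test fails with probability at most
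\[
\E\big[(1-\delta^C)^{X/C}\big]\le\E[q^X]^\beta\le\e^\beta .\qedhere
\]
\end{proof}

We now let the component of the origin try one slab after another, as in \cite{CCN}. A vacant path cannot be extended simply by opening an edge, so we use a resampling step in the spirit of the gluing lemma of \cite{DST}.

\begin{proof}[Proof of Lemma \ref{lem:perc}(ii) for $d\ge3$]
Choose $s_0\ge\sqrt d$ such that, with positive probability, a component as in Lemma \ref{lem:slab} meets $B_{s_0}$. Put $s_j:=s_0+2aj$ and $w:=M+s_{2d}+2a$. By Harris-FKG, with some probability $p>0$, the ball $B_{s_{2d}+a}$ is in addition free of Poisson points.

Let $G_t$ be the event that a path in $V_r\cap[-R,R]^d$ joins $o$ to $H_t:=\{x_1=t\}$, and that the component of $o$ in $V_r\cap\{x_1<t\}$ is bounded. These events decrease in $t>0$. By symmetry, it suffices to bound $\P(G_{R/\sqrt d})$. We claim that, for $\sqrt R+w\le t\le R$,
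\begin{equation}
\label{eq:step}
\P(G_{t-w})-\P(G_{t+w})\ge cR^{-1/2}\,\P(G_{t+w}).
\end{equation}
Applying this a number of times proportional to $R$ gives the assertion.

Independently of $\PP$, choose $i\in\{0,\dots,2d-1\}$ uniformly, and then a Poisson process $Y$ on $H_t$ of intensity $R^{-(i+1)/2}$. Obtain $\widetilde\PP$ from $\PP$ by substituting an independent copy in the region
\[
\{x_1>t+a\}\cup\bigcup_{y\in Y}B_{s_i+a}(y).
\]
Then $\widetilde\PP$ has the law of $\PP$. The two agree on $\{x_1\le t-w+a\}$, so they have the same level $r$, and $G_{t-w}$ holds for both or for neither.

Fix a realization of $\PP$ in $G_{t+w}$ and a path $\pi$ in $V_r\cap[-R,R]^d$ from $o$, stopped when it first hits $H_t$. Let $\alpha_j$ be the $(d-1)$-volume of $N_j:=\{y\in H_t\colon\dist(y,\pi)\le s_j\}$. For large $R$ we have $\alpha_0\ge1$ and $\alpha_{2d}<R^d$. So some $j<2d$ satisfies
\[
\alpha_j\ge R^{j/2}\qquad\text{and}\qquad\alpha_{j+1}<R^{(j+1)/2}.
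\]
With probability at least $R^{-1/2}/(2de)$, we then have $i=j$, and $Y\cap N_{j+1}$ consists of a single point $y$, which lies in $N_j$. Given this, with probability at least $p$, the copy has no point in $B_{s_j+a}(y)$, and its vacant set at level $a$ has an unbounded component in $\{t+2a<x_1<t+M\}$ that meets $B_{s_j}(y)$.

This component and the ball $B_{s_j}(y)$ are vacant for $\widetilde\PP$. So is $\pi$, at level $r$, because every new point is at distance more than $a$ from it. Since $\pi$ meets $B_{s_j}(y)$, the origin is joined to infinity within $\{x_1<t+w\}$. Thus $\widetilde\PP$ lies in $G_{t-w}\setminus G_{t+w}$, which proves \eqref{eq:step}.
\end{proof}

\end{document}
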